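\documentclass[a4paper,DIV=12]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\later}{{\blacktriangleright}}
\newcommand{\iFOL}{\mathbf{iFOL}_{\blacktriangleright}}
\newcommand{\gP}{\overline{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\pole}{{\perp\!\!\!\perp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\red}{\longrightarrow}
\newcommand{\orelse}{\mathbin{?}}
\newcommand{\kdec}{\kappa_{\mathrm{dec}}}
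\newcommand{\kload}{\kappa_{\mathrm{load}}}

\begin{document}

\title{Coinduction without Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Completeness of L\"ob Induction for Corecursive Reasoning with Horn Clauses}
\maketitle

\begin{abstract}
We determine the strength of L\"ob induction on coinductive Horn clause theories.
A goal is provable in intuitionistic first-order logic with the later modality exactly when it has a productive circular proof, with arbitrary lemmas and no guardedness condition.
This in turn holds exactly when the goal is provable by classical transfinite induction on approximations of the greatest model, with all true statements about the ordinals as axioms.
A single use of L\"ob's rule always suffices.
As a consequence, the logic is complete for Horn goals over linear Kripke models that are well-founded on definable sets.
It is incomplete over well-founded models.
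\end{abstract}

\section{Introduction}

Under the coinductive reading of a set of Horn clauses, an atom holds if it is the root of a possibly infinite resolution tree.
This reading underlies coinductive logic programming~\cite{Gupta} and corecursive type class resolution~\cite{Fu}.
A prover cannot build an infinite tree, so it has to find a finite argument that the tree exists.
Consider a counter that is reloaded with ever larger values:
\begin{align*}
\kdec &: \forall x\,y.\ c\,x\,y \to c\,x\,(s\,y)\\
\kload &: \forall x.\ c\,(s\,x)\,(s\,x) \to c\,x\,0
\end{align*}
Resolution from $c\,0\,0$ visits $c\,1\,1$, $c\,1\,0$, $c\,2\,2$, $c\,2\,1$, $c\,2\,0$, $c\,3\,3$ and so on.
No goal is repeated, and a proof needs a lemma.
There are three established ways to organise such a proof.

\paragraph{Guarded proofs}
Basold, Komendantskaya and Li~\cite{BKL} introduced the logic $\iFOL$, which extends intuitionistic first-order logic by the later modality $\later$ and L\"ob's rule.
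A program $P$ enters through its guarding $\gP$, in which every premise of a clause is put under $\later$.
They showed that their coinductive uniform proofs (CUP) translate into this logic.
In our example, L\"ob's rule proves
\begin{equation}\label{eq:guarded}
\forall x.\ \bigl(\forall z.\ \later c\,(s\,z)\,(s\,z) \to c\,z\,x\bigr) \to c\,x\,x,
\end{equation}
and the goal follows with $x=0$.

\paragraph{Circular proofs}
We may instead drop the modality from~\eqref{eq:guarded} and allow the proof of the resulting lemma $L$ to call itself:
\begin{equation}\label{eq:circular}
L = \lambda f.\ f\,\bigl(L\,(\lambda u.\ \kdec\,(f\,u))\bigr).
\end{equation}
The recursive call is not protected by any clause.
Nevertheless, $L\,\kload$ evaluates to the infinite resolution above.
A circular proof that evaluates to a resolution tree is called \emph{productive}.
Guardedness checks, trace conditions and sized types~\cite{HPS} are devices for recognising some of the productive proofs.

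\paragraph{Ordinal proofs}
Finally, we may write $c(x,y;\alpha)$ to say that $c\,x\,y$ belongs to the $\alpha$-th approximation of the greatest model, and prove $\forall\alpha.\,c(0,0;\alpha)$ by transfinite induction~\cite{SD}.
Such a proof may compare ordinals, calculate with them and use excluded middle.
It may choose a different clause for each $\alpha$, and it need not describe any resolution tree.

\medskip
The first method looks much weaker than the other two, and its strength has not been known.
Basold et al.\ name the intuitionistic character of their system as one cause of its incompleteness.
They propose Kripke or Beth models as a remedy, and point to cyclic proofs for further progress~\cite[Sec.~6]{BKL}.
This leaves three problems.

\textbf{Problem 1. Does guardedness lose theorems?}
Every guardedness discipline rejects some productive proofs.
A more liberal discipline might therefore prove more goals.

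\textbf{Problem 2. Do classical logic and explicit ordinals gain theorems?}
The later modality hides the ordinals, and its logic cannot even say that they are linearly ordered.

\textbf{Problem 3. For which models is L\"ob induction complete?}
An exact semantics would tell us whether a failed search lacks only a good lemma, or whether no lemma exists.

\subsection*{One Notion of Corecursive Provability}

We solve all three problems, for arbitrary Horn clause programs.
Below, $\W$ is any structure that carries an uncountable well-order.
The classical theory $\Ord(P,\W)$ consists of all sentences true in $\W$, well-founded induction for all formulae, and the clauses of $P$ read on approximations.

\begin{theorem}\label{thm:main}
For every program $P$, closed atom $A$ and index structure $\W$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\gP\vdash A$ is provable in $\iFOL$.
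\item $\forall\alpha.\,A(\alpha)$ is provable in $\Ord(P,\W)$.
\item $A$ has a productive circular proof.
\item There is a closed formula $\Phi$ without $\vee$ and $\exists$, such that $\gP,\later\Phi\vdash\Phi$ and $\gP,\Phi\vdash A$ are provable in $\iFOL$ without L\"ob's rule.
\end{enumerate}
\end{theorem}

Thus the answer to Problems~1 and~2 is no.
The structure $\W$ may contain the natural numbers or a large part of the universe of sets.
Its theory need not be axiomatisable, and still it yields exactly the goals that follow from one constructive use of L\"ob's rule.
All three methods use clauses as resolution does, to derive a head from a body.
As in~\cite{BKL}, there are no inversion axioms.

Section~\ref{sec:ordinal} proves (a)$\Rightarrow$(b), which is routine.
Section~\ref{sec:circular} proves (c)$\Rightarrow$(d) by reading the positions of the modality off an infinite evaluation.
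Section~\ref{sec:classical} proves (b)$\Rightarrow$(c), the central step.
In Section~\ref{sec:kripke} we extend the theorem to compound goals and answer Problem~3.

\subsection*{Originality of the contribution}

To our knowledge, Theorem~\ref{thm:main} and the resulting Kripke completeness theorem are new.
The extraction of types in Section~\ref{sec:circular} adapts the completeness proof of Kobayashi and Ong for higher-order model checking~\cite{KO}, in the machine-based style of Salvati and Walukiewicz~\cite{SW}.
Our observation there is that the extracted types are formulae of $\iFOL$, and that they respect first-order quantification.
Section~\ref{sec:classical} uses Krivine's classical realisability~\cite{KrivineReal}.
Its new ingredients are a translation that follows one line of a backtracking argument, and a pole defined by ordinal ranks of the translated terms.

\section{Preliminaries: Programs and the Later Modality}\label{sec:prelim}

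We fix a signature with finitely many predicate symbols and at least one constant.
\emph{Terms} may be taken to be ordinary first-order terms, or the guarded terms of~\cite{BKL} with their conversion relation~$\equiv$.
The proof of Theorem~\ref{thm:main} uses only that terms and $\equiv$ are closed under substitution.
All our proof systems have a conversion rule, which replaces a formula by a convertible one.
Atoms $p\,\vec t$ are denoted by $A,B,G,H$.

\begin{definition}
A \emph{program} $P$ is a finite set of closed clauses
$\kappa:\forall\vec x.\ B_1\wedge\dots\wedge B_n\to H$ with $n\ge0$.
Its \emph{guarding} $\gP$ consists of the formulae
$\forall\vec x.\ \later B_1\wedge\dots\wedge\later B_n\to H$.
\end{definition}

\begin{definition}[\cite{BKL}]
The logic $\iFOL$ has the connectives $\top,\wedge,\vee,\to,\forall,\exists$ with their intuitionistic rules, and the modality $\later$ with the rules
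\[
\frac{\Delta\vdash\varphi}{\Delta\vdash\later\varphi}\ (\text{Next})
\qquad
\frac{\Delta\vdash\later(\varphi\to\psi)}{\Delta\vdash\later\varphi\to\later\psi}\ (\text{Mon})
\qquad
\frac{\Delta,\later\varphi\vdash\varphi}{\Delta\vdash\varphi}\ (\text{L\"ob}).
\]
\end{definition}

Implication introduction, one use of (Next) and $m$ uses of (Mon) give the derived rule
\[
\frac{\Delta,\varphi_1,\dots,\varphi_m\vdash\psi}{\Delta,\later\varphi_1,\dots,\later\varphi_m\vdash\later\psi}\ (\text{K}).
\]

\section{Ordinal Proofs}\label{sec:ordinal}

We begin with the strongest of the three methods.

\begin{definition}
An \emph{index structure} $\W$ is a first-order structure with a relation $<$ that well-orders its domain in a type $\ge\omega_1$, the corresponding relation $\le$, and any further relations and functions.
We identify the countable ordinals with an initial segment of $\W$.
\end{definition}

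\begin{definition}\label{def:ord}
\emph{Indexed formulae} have variables $x$ for terms and variables $\alpha$ for elements of $\W$.
They are built by $\to$, $\forall x$ and $\forall\alpha$ from $\bot$, the atomic formulae of $\W$, and atoms $p(\vec t;a)$, where $a$ is a term of the language of $\W$.
The other connectives are defined classically.
For $A=p\,\vec t$, we write $A(a)$ for $p(\vec t;a)$.
The theory $\Ord(P,\W)$ is natural deduction with double negation elimination and the following axioms.
\begin{enumerate}[label=(O\arabic*)]
\item All sentences that are true in $\W$.
\item $\bigl(\forall\alpha.\,(\forall\beta.\,\beta\prec\alpha\to\varphi[\beta/\alpha])\to\varphi\bigr)\to\forall\alpha.\,\varphi$, for every indexed formula $\varphi$ and every relation symbol $\prec$ that is well-founded in $\W$.
\item $\beta\le\alpha\to p(\vec x;\alpha)\to p(\vec x;\beta)$, for every predicate symbol $p$.
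\item $(\forall\beta{<}\alpha.\,B_1(\beta))\to\dots\to(\forall\beta{<}\alpha.\,B_n(\beta))\to H(\alpha)$, for every clause of $P$.
\end{enumerate}
Free variables in axioms are understood universally.
\end{definition}

For a formula $\varphi$ of $\iFOL$, we define the indexed formula $\varphi\at\alpha$ by the Kripke clauses
\[
A\at\alpha=A(\alpha),\qquad
(\varphi\to\psi)\at\alpha=\forall\beta{\le}\alpha.\ \varphi\at\beta\to\psi\at\beta,\qquad
(\later\varphi)\at\alpha=\forall\beta{<}\alpha.\ \varphi\at\beta,
\]
and by letting $\at$ commute with $\top,\wedge,\vee,\forall,\exists$.

\begin{lemma}\label{lem:kripke}
If $\gP\vdash\varphi$ in $\iFOL$, then $\Ord(P,\W)$ proves $\forall\alpha.\,\varphi\at\alpha$.
The proof uses from (O1) only that $<$ is a linear order with reflexive closure $\le$, and from (O2) only induction on $<$.
\end{lemma}
\begin{proof}
By (O3) and induction on $\varphi$, every formula is persistent: $\varphi\at\alpha$ and $\beta\le\alpha$ imply $\varphi\at\beta$.
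We show by induction on derivations that $\Delta\vdash\varphi$ yields $\forall\alpha.\,\Delta\at\alpha\to\varphi\at\alpha$.
The intuitionistic rules are treated as in the soundness proof for Kripke models.
(Next) is persistence, and (Mon) holds because $\gamma<\beta\le\alpha$ implies $\gamma<\alpha$.
For (L\"ob), we use (O2) on the formula $\Delta\at\alpha\to\varphi\at\alpha$.
If $\Delta\at\alpha$ holds, then persistence and the induction hypothesis of (O2) give $(\later\varphi)\at\alpha$, and the premise of the rule gives $\varphi\at\alpha$.
Finally, (O4) gives $\gP\at\alpha$.
\end{proof}

\section{Circular Proofs and Guarded Recursion}\label{sec:circular}

A circular proof is a finite collection of lemmas whose proofs may call each other freely.
We represent proofs by $\lambda$-terms in which the quantifier rules leave no trace.

\begin{definition}
\emph{Lemma formulae} are given by
$\varphi::=A\mid\varphi\to\varphi\mid\forall x.\,\varphi\mid\varphi_1\cap\dots\cap\varphi_m$ with $m\ge1$.
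Each has a \emph{shape}, which is a simple type:
$|A|=o$, $|\varphi\to\psi|=|\varphi|\to|\psi|$ and $|\forall x.\,\varphi|=|\varphi|$.
An intersection may only be formed from formulae of one shape, and it has that shape.

\emph{Proof terms} are simply typed $\lambda$-terms over shapes, with constants.
Every constant has a closed formula.
The judgement $\Delta\vdash M:\varphi$ is generated by the usual rules for variables, constants, abstraction and application, and by the \emph{silent} rules
\[
\frac{M:\varphi\quad x\text{ not free in }\Delta}{M:\forall x.\,\varphi}\quad\
\frac{M:\forall x.\,\varphi}{M:\varphi[t/x]}\quad\
\frac{M:\varphi_i\text{ for all }i}{M:\bigcap_i\varphi_i}\quad\
\frac{M:\bigcap_i\varphi_i}{M:\varphi_j}\quad\
\frac{M:\varphi\quad\varphi\equiv\psi}{M:\psi}.
\]
The formula declared for a variable or constant must have the shape of that variable or constant.
\end{definition}

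\begin{definition}
A \emph{lemma system} over $P$ consists of finitely many \emph{lemma names} $L$.
Each has a closed formula $\varphi_L$ and a finite, possibly empty, set of \emph{proofs}, which are closed terms of type $\varphi_L$.
These may use as constants all lemma names, and all clause names $\kappa$ with their formulae $\forall\vec x.\,B_1\to\dots\to B_n\to H$.
\emph{Reduction} is given by
\[
(\lambda f.M)\,N\,\vec N\red M[N/f]\,\vec N,
\qquad\qquad
L\,\vec N\red M\,\vec N\quad\text{if $M$ is a proof of $L$}.
\]
The \emph{productive} terms form the largest set of closed terms in which every member reduces to some $\kappa\,N_1\cdots N_n$, where $\kappa$ has $n$ premises and all $N_i$ are again in the set.
A \emph{productive circular proof} of $A$ is a lemma system together with a productive term of type $A$.
\end{definition}

A lemma may have several proofs, and a different one may be chosen at each call.
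These choices need not be regular, or even computable.

\begin{example}
Let $\varphi_L=\forall x.\,(\forall z.\,c\,(s\,z)\,(s\,z)\to c\,z\,x)\to c\,x\,x$, with the single proof~\eqref{eq:circular}.
Then $L\,\kload$ has type $c\,0\,0$, and it is productive because every function passed to $L$ applies a clause before it uses its argument.
Formula~\eqref{eq:guarded} records this fact by a modality.
\end{example}

In general, one function is used in several ways, and the modalities differ from use to use.
We describe a use by a refinement.
It says how each argument is used before the next clause is applied, and how it is used at all.

\begin{definition}
The finite set $R(s)$ of \emph{refinements} of a shape $s$ is given by $R(o)=\{\ast\}$ and
$R(s\to s')=\mathcal P(R(s))\times\mathcal P(R(s))\times R(s')$.
For $\theta\in R(|\varphi|)$ we define a formula $\varphi^\theta$ of $\iFOL$ by
\[
A^\ast=A,\quad
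(\varphi\to\psi)^{(U,V,\theta)}=\varphi^U\wedge\later\varphi^V\to\psi^\theta,\quad
(\forall x.\,\varphi)^\theta=\forall x.\,\varphi^\theta,\quad
\Bigl(\bigcap_i\varphi_i\Bigr)^{\theta}=\bigwedge_i\varphi_i^\theta,
\]
where $\varphi^U$ stands for $\bigwedge_{\theta\in U}\varphi^\theta$.
\end{definition}

We obtain refinements from an evaluation on Krivine's machine~\cite{KrivineMachine}.
A \emph{closure} is a pair $(N,\rho)$, where the \emph{environment} $\rho$ maps finitely many variables, including those free in $N$, to closures of the same shape.

\begin{definition}
A \emph{run} of a closed term $M_0$ of shape $o$ is a tree whose nodes carry states $(M,\rho,\pi)$, where the \emph{stack} $\pi$ is a list of closures.
The root carries $(M_0,\emptyset,\varepsilon)$, and the successors of a node are as follows.
\begin{enumerate}
\item $(M\,N,\rho,\pi)$ has the successor $(M,\rho,c\,\pi)$ for a new closure $c=(N,\rho)$.
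Closures created at different nodes count as different.
\item $(\lambda f.M,\rho,c\,\pi)$ has the successor $(M,\rho[f\mapsto c],\pi)$.
\item $(f,\rho,\pi)$ with $\rho(f)=(N,\rho')$ has the successor $(N,\rho',\pi)$, which \emph{enters} $\rho(f)$.
\item $(L,\rho,\pi)$ has a successor $(M,\emptyset,\pi)$ for one proof $M$ of $L$, which \emph{enters} $L$.
\item $(\kappa,\rho,c_1\cdots c_n)$ with $c_i=(N_i,\rho_i)$ is an \emph{output}.
It has $n$ successors $(N_i,\rho_i,\varepsilon)$, and the $i$-th \emph{enters} $c_i$.
\end{enumerate}
\end{definition}

At every node, the stack holds one closure for each argument in the shape of the term.
The machine implements the reduction above.
Hence a productive term has a run in which every node $\nu$ leads to an output after a finite number $d(\nu)$ of steps.
We fix such a run.
A proper descendant $\nu'$ of $\nu$ is \emph{near} $\nu$ if there is no output on the path from $\nu$ to $\nu'$, counting $\nu$ but not $\nu'$.
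In that case $d(\nu')<d(\nu)$.

\begin{definition}
Let $r$ be a closure or a lemma name, and let $\nu$ be a node with stack $c_1\cdots c_k$.
We put
\begin{align*}
V_\nu(r)&=\{\theta(\nu')\mid\nu'\text{ is a proper descendant of $\nu$ and enters }r\},\\
U_\nu(r)&=\{\theta(\nu')\mid\nu'\text{ is near $\nu$ and enters }r\},\\
\theta(\nu)&=\bigl(U_\nu(c_1),V_\nu(c_1),\bigl(\dots\bigl(U_\nu(c_k),V_\nu(c_k),\ast\bigr)\dots\bigr)\bigr).
\end{align*}
\end{definition}

This is a definition by induction on shapes, since a node that enters $c_i$ has a term of smaller shape than the term at $\nu$.
For every proper descendant $\nu'$ of $\nu$ we have
\begin{equation}\label{eq:mono}
U_{\nu'}(r)\subseteq V_{\nu'}(r)\subseteq V_\nu(r),
\qquad\text{and}\qquad
U_{\nu'}(r)\subseteq U_\nu(r)\ \text{ if $\nu'$ is near $\nu$}.
\end{equation}
Suppose that the environment $\rho$ of $\nu$ is defined on the variables of a context $\Delta$.
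The \emph{resources} are then the pairs $(\rho(f),\chi)$ with $f:\chi$ in $\Delta$, and the pairs $(L,\varphi_L)$.
We let $\Delta_\nu$ consist of the formulae $\chi^{U_\nu(r)}$ and $\later\chi^{V_\nu(r)}$ for all resources $(r,\chi)$.

\begin{lemma}\label{lem:extract}
Let $\Delta\vdash M:\varphi$, and let $\nu$ be a node with term $M$ whose environment is defined on $\Delta$.
Then $\gP,\Delta_\nu\vdash\varphi^{\theta(\nu)}$ is provable in $\iFOL$ without L\"ob's rule.
\end{lemma}
\begin{proof}
We use induction on the typing derivation, for all nodes at once.
If $\nu$ is not an output, then $\nu^+$ denotes its successor.

\emph{Variables and lemma names.}
The node $\nu^+$ enters some $r$ such that $(r,\varphi)$ is a resource, and so $\theta(\nu^+)\in U_\nu(r)$.
The two nodes have the same stack.
No closure on this stack is $r$, because its shape is smaller than that of $r$.
Hence $\theta(\nu)=\theta(\nu^+)$, and $\varphi^{\theta(\nu)}$ is a conjunct of a member of $\Delta_\nu$.

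\emph{Clause names.}
The node $\nu$ is an output, so $\ast\in V_\nu(c_i)$ for each closure $c_i$ on its stack.
The $i$-th premise of $\varphi^{\theta(\nu)}$ therefore has the conjunct $\later B_i$, and $\varphi^{\theta(\nu)}$ follows from the guarded clause.

\emph{Abstraction.}
Let $\varphi=\chi\to\psi$, and let $c$ be the top of the stack.
As $\nu^+$ enters nothing, we have $U_{\nu^+}=U_\nu$ and $V_{\nu^+}=V_\nu$.
Thus $\theta(\nu)=(U_\nu(c),V_\nu(c),\theta(\nu^+))$.
The induction hypothesis at $\nu^+$ derives $\psi^{\theta(\nu^+)}$ from $\gP$, $\Delta_\nu$, $\chi^{U_\nu(c)}$ and $\later\chi^{V_\nu(c)}$.
We conclude by implication introduction.

\emph{Application.}
Let $M=M'N$ with $M':\psi\to\varphi$ and $N:\psi$, and let $c$ be the closure created at $\nu$.
Again $\nu^+$ enters nothing.
So $\theta(\nu^+)=(U,V,\theta(\nu))$ with $U=U_\nu(c)$ and $V=V_\nu(c)$, and the induction hypothesis gives
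\[
\gP,\Delta_\nu\vdash\psi^U\wedge\later\psi^V\to\varphi^{\theta(\nu)}.
\]
Every node $\nu'$ that enters $c$ has the term $N$ and the environment of $\nu$.
Hence the induction hypothesis also gives $\gP,\Delta_{\nu'}\vdash\psi^{\theta(\nu')}$.
If $\nu'$ is near $\nu$, then $\Delta_{\nu'}$ follows from $\Delta_\nu$ by~\eqref{eq:mono} and (K).
This proves $\psi^U$.

Next, let $\Theta$ consist of the formulae $\chi^{V_\nu(r)}$ for all resources $(r,\chi)$.
By~\eqref{eq:mono} and (Next), $\Delta_{\nu'}$ follows from $\Theta$ for every $\nu'$ that enters $c$.
Thus $\gP,\Theta\vdash\psi^V$, and (K) gives $\gP,\later\Theta\vdash\later\psi^V$.
Since $\later\Theta$ is part of $\Delta_\nu$, we obtain $\varphi^{\theta(\nu)}$.

\emph{Silent rules.}
We use the induction hypothesis at $\nu$ itself and then the corresponding rule for $\forall$, $\wedge$ or conversion.
This is possible because refinement commutes with substitution, preserves conversion and introduces no free variables.
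\end{proof}

\begin{theorem}\label{thm:guard}
If $A$ has a productive circular proof, then condition (d) of Theorem~\ref{thm:main} holds.
\end{theorem}
\begin{proof}
Fix a run as above, with root $\nu_0$, and put
\[
\Phi=\bigwedge\nolimits_L\varphi_L^{V_{\nu_0}(L)}.
\]
This is a finite conjunction of formulae $\varphi_L^\theta$.
For each such pair $(L,\theta)$, choose a node $\nu$ that enters $L$, has $\theta(\nu)=\theta$, and has the least value $d(\nu)$ among these nodes.
Call this value the \emph{delay} of the pair.

We prove $\gP,\later\Phi\vdash\varphi_L^\theta$ by induction on the delay.
The term at the chosen node $\nu$ is a proof of $L$.
Lemma~\ref{lem:extract} therefore derives $\varphi_L^\theta$ from $\gP$ and the formulae $\varphi_{L'}^{U_\nu(L')}$ and $\later\varphi_{L'}^{V_\nu(L')}$, for all lemma names $L'$.
The latter formulae follow from $\later\Phi$ by~\eqref{eq:mono} and (K).
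If $\theta'\in U_\nu(L')$, then some node near $\nu$ enters $L'$ with refinement $\theta'$.
So $(L',\theta')$ has smaller delay, and the former formulae follow from the induction hypothesis.
This shows $\gP,\later\Phi\vdash\Phi$.

Finally, Lemma~\ref{lem:extract} at $\nu_0$ derives $A$ from $\gP$ and from formulae that follow from $\Phi$ and $\later\Phi$.
By (Next), we get $\gP,\Phi\vdash A$.
\end{proof}

\section{From Ordinal Proofs to Circular Proofs}\label{sec:classical}

A classical proof of $\forall\alpha.\,A(\alpha)$ can be read as a strategy against an opponent who claims that $A$ fails at some ordinal.
We represent such a claim by a token.
When the prover applies a clause to a token, the opponent must hand over a new token, with a smaller ordinal, for one of the premises.
The prover keeps all tokens and may return to any of them.
This backtracking is the obstacle, because a resolution tree cannot retract a clause.
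Friedman's translation~\cite{Friedman} does not remove it, since it works with one fixed goal while every premise opens a new one.

We shall follow a single token.
A clause applied to that token becomes an output, and we go on with the token received in return.
All other uses of clauses are simulated silently, with the prover playing the opponent's part.
The ranks of the resulting terms then provide the ordinals for the real opponent.

\subsection{Refutation Terms}

\begin{definition}
For each atom $A$, let $A^-$ be a new atom of a new base shape, the type of tokens for $A$.
Let $\bot$ be a new atom of shape $o$.
\emph{Refutation formulae} $\tau$ and \emph{argument formulae} $\sigma$ are given by
\[
\tau::=\bot\mid\sigma\to\tau\mid\forall x.\,\tau,
\qquad\qquad
\sigma::=\tau\mid A^-.
\]
A \emph{refutation system} is defined like a lemma system, with these formulae in the typing rules and with a refutation formula for each lemma name.
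In place of a clause name $\kappa$, it has a constant
\[
d_\kappa:\forall\vec x.\ H^-\to(B_1^-\to\bot)\to\dots\to(B_n^-\to\bot)\to\bot.
\]
Reduction is defined as before.
In particular, $d_\kappa$ has no reduction rule.
\end{definition}

\subsection{Following One Token}

We translate a refutation system into a lemma system over $P$.
For a lemma formula $\varphi(G)$ that depends on an atom $G$, we write
\[
\Pi G.\,\varphi(G)=\bigcap\nolimits_p\forall\vec y.\,\varphi(p\,\vec y),
\]
where $p$ ranges over the predicate symbols and $\vec y$ is fresh.
The silent rules allow us to introduce $\Pi G$ and to instantiate it with any atom.
This is a form of atomic polymorphism~\cite{FF}.
Relative to a current goal $G$, we translate formulae by
\begin{gather*}
\sem{\bot}_G=G,\qquad
\sem{A^-}_G=A\to G,\qquad
\sem{\forall x.\,\tau}_G=\forall x.\,\sem{\tau}_G\quad(x\text{ not free in }G),\\
\sem{\sigma\to\tau}_G=\Box\sigma\to\sem{\sigma}_G\to\sem{\tau}_G,
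\qquad\text{where}\quad\Box\sigma=\Pi G'.\,\sem{\sigma}_{G'}.
\end{gather*}
Every argument is thus passed twice.
The plain copy may rely on the current goal, and the boxed copy remains usable after the goal has changed.
Accordingly, each proof variable $f$ gets a companion $f^\Box$, and terms are translated by
\[
[f]=f,\qquad [L]=L,\qquad [d_\kappa]=D_\kappa,\qquad
[\lambda f.M]=\lambda f^\Box f.\,[M],\qquad
[M\,N]=[M]\,[N]^\Box\,[N].
\]
Here $[N]^\Box$ is $[N]$ with every free plain variable $f$ replaced by $f^\Box$.

\begin{definition}
Let $\id=\lambda u.u$.
The \emph{translation} of a refutation system has the following lemma names.
\begin{itemize}
\item A name $\Omega$ with the formula $\Pi B.\,\Pi G.\,B\to G$ and no proof.
\item Each original name $L:\tau$, now with the formula $\Box\tau$ and the proofs $[M]$, where $M$ ranges over its original proofs.
\item For each constant $d_\kappa:\tau$, a name $D_\kappa$ with the formula $\Box\tau$ and $n+1$ proofs.
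Each begins with $\lambda t^\Box\,t\,k_1^\Box\,k_1\cdots k_n^\Box\,k_n$, and their bodies are
\begin{align*}
&t\,\bigl(\kappa\,(k_1^\Box\,\Omega\,\id)\cdots(k_n^\Box\,\Omega\,\id)\bigr)&&\text{(the \emph{real} proof)},\\
&k_i\,\Omega\,\Omega&&\text{(the $i$-th \emph{simulated} proof, $1\le i\le n$)}.
\end{align*}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:typing}
Let $\Delta\vdash M:\sigma$ in a refutation system, and let $G$ be an atom.
Then $[M]:\sem{\sigma}_G$ in the context that declares $f^\Box:\Box\sigma'$ and $f:\sem{\sigma'}_G$ for each $f:\sigma'$ in $\Delta$.
Moreover, the translation is a lemma system over $P$.
\end{lemma}
\begin{proof}
We use induction on the derivation, for all $G$ at once, and rename eigenvariables away from $G$.
Constants are handled by instantiating $\Pi$ with $G$.
The only other case of interest is an application to an argument $N:\sigma''$, where we need $[N]^\Box:\Box\sigma''$.
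Let $G'=p\,\vec y$ with $\vec y$ fresh.
By induction, $[N]:\sem{\sigma''}_{G'}$ under the declarations for $G'$.
Since $f^\Box$ also has the type $\sem{\sigma'}_{G'}$, we may substitute it for $f$.
This types $[N]^\Box$ in a context of boxed variables, in which $\vec y$ is not free.
So we can generalise over $\vec y$ and intersect over $p$.

The same generalisation shows that the translated proofs of $L:\tau$ have the type $\Box\tau$.
It remains to check $D_\kappa$ at a goal $G$.
Its arguments include
\[
t:H\to G,\qquad
k_i:\Box B_i^-\to(B_i\to G)\to G,\qquad
k_i^\Box:\Pi G'.\ \Box B_i^-\to(B_i\to G')\to G'.
\]
The name $\Omega$ has both types $\Box B_i^-$ and $B_i\to G$, so the simulated bodies have type $G$.
Taking $G'=B_i$ gives $k_i^\Box\,\Omega\,\id:B_i$, so the real body has type $G$ as well.
\end{proof}

For the rest of this section, closed terms need not be well typed unless we say so.
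We measure how close a closed term of the translated system comes to being productive.
Let $Z_\alpha$ be the set of those $N$ that, for every $\beta<\alpha$, reduce to some $\kappa\,N_1\cdots N_n$ with all $N_i\in Z_\beta$.
These sets decrease with $\alpha$, and at a limit they are the intersection of the earlier ones.
As there are only countably many terms, the sequence becomes constant at a countable ordinal, and its final value is the set of productive terms.
We put $\rk N=\infty$ if $N$ is productive.
Otherwise, $\rk N$ is the largest $\alpha$ with $N\in Z_\alpha$, which is countable.
The definition gives immediately:
\begin{enumerate}[label=(R\arabic*)]
\item If $N\red N'$, then $\rk N\ge\rk N'$.
\item If $N$ reduces to $\kappa\,N_1\cdots N_n$ and $\rk N<\infty$, then $\rk N_i<\rk N$ for some $i$.
\end{enumerate}

We now add \emph{tokens} to the refutation terms.
Each token $t$ carries a countable ordinal $\ell(t)$, and each countable ordinal is carried by infinitely many tokens.
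A \emph{closed} term may contain tokens.
For such a term $M$ and a token $s$, we form $[M]$ by treating the tokens as free variables.
We then replace $s$ by $\id$, every other token by $\Omega$, and every companion $t^\Box$ of a token by $\Omega$.
The result is called $[M]_s$.
If $s$ is replaced by $\Omega$ too, we write $[M]_\emptyset$.
For closed $M$ and $N$, we thus have
\[
[M\,N]_s=[M]_s\,[N]_\emptyset\,[N]_s.
\]

\begin{definition}
The \emph{pole} $\pole$ is the set of closed refutation terms $M$ that contain a token $s$ with $\rk[M]_s>\ell(s)$.
We call $s$ a \emph{witness} for $M$.
\end{definition}

\begin{lemma}\label{lem:pole}
The pole of every refutation system has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $M\red M'$ and $M'\in\pole$, then $M\in\pole$.
\item Let $t$ be a token.
If $K_i\,t'\in\pole$ for all $i\le n$ and all tokens $t'$ with $\ell(t')<\ell(t)$, then $d_\kappa\,t\,K_1\cdots K_n\in\pole$.
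\end{enumerate}
\end{lemma}
\begin{proof}
(i) For closed $N$, induction on $M$ shows that $[M[N/f]]$ is $[M]$ with $[N]^\Box$ substituted for $f^\Box$ and $[N]$ substituted for $f$.
In the case of an application, this uses that boxing turns both $[N]$ and $[N]^\Box$ into $[N]^\Box$.
So a $\beta$-step is simulated by two $\beta$-steps, and the unfolding of a name by one unfolding.
Hence $[M]_s$ reduces to $[M']_s$ for every $s$.
Every token of $M'$ occurs in $M$, and by (R1) a witness for $M'$ is a witness for $M$.

(ii) Let $M=d_\kappa\,t\,K_1\cdots K_n$.
If $t$ is a witness for $M$, we are done, so assume $\rk[M]_t\le\ell(t)$.
The real proof of $D_\kappa$ gives
\[
[M]_t\ \red^*\ \kappa\,([K_1]_\emptyset\,\Omega\,\id)\cdots([K_n]_\emptyset\,\Omega\,\id).
\]
By (R2), there is an $i$ such that $\beta=\rk([K_i]_\emptyset\,\Omega\,\id)$ is smaller than $\ell(t)$.
Choose a token $t'$ with $\ell(t')=\beta$ that does not occur in $M$.
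By assumption, $K_i\,t'$ has a witness $s$.
Now $[K_i\,t']_{t'}=[K_i]_\emptyset\,\Omega\,\id$ has rank exactly $\ell(t')$, so $s\neq t'$.
Therefore $s$ occurs in $K_i$.
The $i$-th simulated proof of $D_\kappa$ gives
\[
[M]_s\ \red^*\ [K_i]_s\,\Omega\,\Omega=[K_i\,t']_s,
\]
and by (R1) the token $s$ is a witness for $M$.
\end{proof}

\subsection{Realisability}

We erase the indices from an indexed formula $\varphi$ to get a refutation formula $\varphi^\circ$.
With $e$ ranging over the atomic formulae of $\W$, we put
\begin{gather*}
\bot^\circ=e^\circ=\bot,\qquad
A(a)^\circ=A^-\to\bot,\qquad
(\varphi\to\psi)^\circ=\varphi^\circ\to\psi^\circ,\\
(\forall x.\,\varphi)^\circ=\forall x.\,\varphi^\circ,\qquad
(\forall\alpha.\,\varphi)^\circ=\varphi^\circ.
\end{gather*}
The information about indices goes into the realisability relation instead.

\begin{definition}
Let $\varphi$ be an indexed formula whose free index variables have been given values in $\W$.
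We define a set $\|\varphi\|$ of lists of closed terms by
\begin{align*}
\|\bot\|&=\{\varepsilon\},&
\|e\|&=\emptyset\text{ if $e$ is true, and }\{\varepsilon\}\text{ otherwise},\\
\|A(a)\|&=\{t\mid t\text{ is a token and }\ell(t)\le a\},&
\|\varphi\to\psi\|&=\{N\,\pi\mid N\Vdash\varphi,\ \pi\in\|\psi\|\},\\
\|\forall x.\,\varphi\|&=\|\varphi\|,&
\|\forall\alpha.\,\varphi\|&=\textstyle\bigcup_{a\in\W}\|\varphi[a/\alpha]\|.
\end{align*}
A closed term $N$ \emph{realises} $\varphi$, written $N\Vdash\varphi$, if $N\,\pi\in\pole$ for all $\pi\in\|\varphi\|$.
\end{definition}

The set $\|\varphi\|$ does not depend on the terms that occur in the atoms $A$.
Each list in it has one entry for each argument in the shape of $\varphi^\circ$.
By Lemma~\ref{lem:pole}(i), a term realises $\varphi$ whenever one of its reducts does.

\begin{lemma}\label{lem:adequacy}
If $\Ord(P,\W)$ proves the sentence $\varphi$, then there are a refutation system and a closed term $M:\varphi^\circ$ without tokens, such that $M\Vdash\varphi$.
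\end{lemma}
\begin{proof}
By induction on a derivation of $\varphi$ from assumptions $\varphi_i$, we construct a term $M:\varphi^\circ$ in the context $f_i:\varphi_i^\circ$.
It will satisfy $M[\vec N/\vec f]\Vdash\varphi$ for all values of the index variables and all $N_i\Vdash\varphi_i$.
The verification uses only Lemma~\ref{lem:pole}, which holds for every refutation system.
We may therefore add lemma names as we go, and finitely many suffice.
A name introduced for an open formula receives its universal closure.

We use a name $\star:\bot$ without proofs, and names $C_\varphi:\varphi^\circ\to\varphi^\circ\to\varphi^\circ$ with the two proofs $\lambda fg.f$ and $\lambda fg.g$.
For $N:\bot$ and $N':\varphi^\circ$, let
\[
N\orelse N'=C_\varphi\,(\lambda\vec u.\,N)\,N'\ :\ \varphi^\circ,
\]
where $\vec u$ lists one fresh variable for each argument of $\varphi^\circ$.
If closed instances of $N$ and $N'$ satisfy $N\in\pole$ or $N'\Vdash\varphi$, then $N\orelse N'\Vdash\varphi$.

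\emph{Logical rules.}
Assumptions, introduction of $\to$ and elimination of $\to$ are interpreted by variables, abstraction and application.
The quantifier rules and conversion leave the term unchanged.
Double negation elimination turns $M$ into $\lambda\vec u.\,M\,(\lambda f.\,f\,\vec u)$, which has type $\varphi^\circ$.
Applied to $\pi\in\|\varphi\|$, this reduces to $M\,(\lambda f.\,f\,\pi)$.
That term is in $\pole$, because $\lambda f.\,f\,\pi\Vdash\varphi\to\bot$.

\emph{(O1).}
For each formula $\psi$ in the language of $\W$, we define $T_\psi:\psi^\circ$ and $F_\psi:\psi^\circ\to\bot$.
Under any values of the variables, $T_\psi\Vdash\psi$ if $\psi$ is true, and $F_\psi\Vdash\psi\to\bot$ if $\psi$ is false.
For atomic formulae and $\bot$, take $T=\star$ and $F=\id$.
For $\forall\alpha.\,\psi$, take the terms of $\psi$.
For an implication, take
\[
T_{\psi\to\chi}=\lambda f.\ (F_\psi\,f)\orelse T_\chi,
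\qquad\qquad
F_{\psi\to\chi}=\lambda f.\ F_\chi\,(f\,T_\psi).
\]
The first term works because a true implication has a false premise or a true conclusion.
The second works because a false implication has a true premise and a false conclusion.

\emph{(O2).}
Take a name $Y:((\bot\to\varphi^\circ)\to\varphi^\circ)\to\varphi^\circ$ with the proof $\lambda f.\,f\,(\lambda u.\ u\orelse(Y\,f))$.
Let $N$ realise the premise of the axiom.
We show $Y\,N\Vdash\varphi[a/\alpha]$ by induction on $a$ along $\prec$ in $\W$.
Let $K\Vdash b\prec a$.
If $b\prec a$ is false, then $K\in\pole$.
If it is true, then $Y\,N\Vdash\varphi[b/\alpha]$ by induction.
In both cases $K\orelse(Y\,N)\Vdash\varphi[b/\alpha]$.
So $\lambda u.\ u\orelse(Y\,N)$ realises $\forall\beta.\,\beta\prec a\to\varphi[\beta/\alpha]$, and the claim follows by unfolding $Y$.

\emph{(O3).}
Take $\lambda u\,f.\ u\orelse f$.
This works because $\|A(b)\|\subseteq\|A(a)\|$ whenever $b\le a$.

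\emph{(O4).}
Take $\lambda g_1\cdots g_n\,t.\ d_\kappa\,t\,(g_1\,\star)\cdots(g_n\,\star)$.
Let $N_i\Vdash\forall\beta{<}a.\,B_i(\beta)$ for all $i$, and let $t$ be a token with $\ell(t)\le a$.
If $\ell(t')<\ell(t)$, then $\ell(t')<a$ is true and is therefore realised by $\star$.
Hence $N_i\,\star\Vdash B_i(\ell(t'))$, and so $N_i\,\star\,t'\in\pole$.
Lemma~\ref{lem:pole}(ii) gives $d_\kappa\,t\,(N_1\,\star)\cdots(N_n\,\star)\in\pole$, as required.
\end{proof}

\begin{theorem}\label{thm:classical}
If $\Ord(P,\W)$ proves $\forall\alpha.\,A(\alpha)$, then $A$ has a productive circular proof.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:adequacy} gives a closed term $M:A^-\to\bot$ without tokens that realises $\forall\alpha.\,A(\alpha)$.
By Lemma~\ref{lem:typing} with $G=A$, the term $[M]$ has the type $\Box A^-\to(A\to A)\to A$ in the translated system.
So $N=[M]\,\Omega\,\id$ has type $A$.

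Let $\alpha$ be a countable ordinal and $t$ a token with $\ell(t)=\alpha$.
Then $M\,t\in\pole$, and the only possible witness is $t$.
Since $[M\,t]_t=N$, we get $\rk N>\alpha$.
This holds for every countable $\alpha$, so $N$ is productive.
\end{proof}

\section{Completeness and Kripke Models}\label{sec:kripke}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:kripke} gives (a)$\Rightarrow$(b), Theorem~\ref{thm:classical} gives (b)$\Rightarrow$(c), and Theorem~\ref{thm:guard} gives (c)$\Rightarrow$(d).
Condition (d) implies (a) by (L\"ob) and one cut.
\end{proof}

From now on, terms are ordinary first-order terms.
We first extend the theorem to the goals of logic programming.
A \emph{Horn goal} is a closed formula $\forall\vec x.\,B_1\wedge\dots\wedge B_n\to\gamma$, where $\gamma$ is built from atoms by $\wedge$, $\vee$ and $\exists$.

\begin{corollary}\label{cor:goals}
A Horn goal $\varphi$ is provable from $\gP$ in $\iFOL$ if and only if $\Ord(P,\W)$ proves $\forall\alpha.\,\varphi\at\alpha$.
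Moreover, if $\exists\vec y.\,A$ is closed and $\Ord(P,\W)$ proves $\forall\alpha.\,\exists\vec y.\,A(\alpha)$, then $\gP\vdash A[\vec t/\vec y]$ for some closed terms $\vec t$.
\end{corollary}
\begin{proof}
One direction is Lemma~\ref{lem:kripke}.
For the other, we replace $\vec x$ by fresh constants and add the $B_i$ to the program as facts.
Guarding does not change facts, so we may assume that $\varphi=\gamma$.
We may also assume $\gamma=\bigvee_j\exists\vec y.\,\bigwedge_iA_{ji}$.

Add a fresh atom $g$ with the clauses $\forall\vec y.\,\bigwedge_iA_{ji}\to g$.
By (O3) and (O4), the ordinal theory of the extended program proves $\forall\alpha.\,g(\alpha)$.
Theorem~\ref{thm:main} gives a proof of $g$ in $\iFOL$.
In this proof, replace $g$ by $\gamma'=\bigvee_j\exists\vec y.\,\bigwedge_i\later A_{ji}$.
The new guarded clauses become provable, and hence $\gP\vdash\gamma'$.

To remove the modality, we use the Aczel slash~\cite{TvD}.
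Here ``provable'' means provable from $\gP$.
Call a closed formula \emph{strong} according to these clauses:
\begin{itemize}[noitemsep]
\item $\top$ is strong, an atom is strong if it is provable, and $\later\psi$ is strong if $\psi$ is provable;
\item a conjunction or universal formula is strong if all its components or closed instances are;
\item a disjunction or existential formula is strong if some component or closed instance is provable and strong;
\item $\psi\to\chi$ is strong if $\chi$ is strong whenever $\psi$ is provable and strong.
\end{itemize}
The formulae of $\gP$ are strong.
By induction on derivations of $\Delta\vdash\psi$, a closed instance of $\psi$ is strong whenever the corresponding instance of $\Delta$ is provable and strong.
The intuitionistic rules are standard, and (Next) and (Mon) are immediate.
For (L\"ob), the conclusion $\psi$ is provable, so the extra assumption $\later\psi$ is provable and strong.

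Thus $\gamma'$ is strong.
This gives $j$ and $\vec t$ such that all $A_{ji}[\vec t/\vec y]$ are provable, which proves both claims.
\end{proof}

So an answer that classically exists at each stage can be replaced by a single term that works at all stages.
The corollary also shows that many natural strengthenings of $\iFOL$ are conservative.

\begin{corollary}
Adding the following schemes to $\iFOL$ does not change the Horn goals provable from $\gP$:
\begin{gather*}
(\varphi\to\psi)\vee(\psi\to\varphi),\qquad
\later\varphi\to\psi\vee(\psi\to\varphi),\qquad
(\later\varphi\to\later\psi)\to\later(\varphi\to\psi),\\
(\forall x.\,\later\varphi)\to\later\forall x.\,\varphi,\qquad
(\forall x.\,\varphi\vee\psi)\to\varphi\vee\forall x.\,\psi\quad(x\text{ not free in }\varphi).
\end{gather*}
\end{corollary}
\begin{proof}
For each instance $\chi$, the theory $\Ord(P,\W)$ proves $\forall\alpha.\,\chi\at\alpha$.
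This uses persistence, excluded middle, linearity of $<$, and the fact that every non-maximal index has a successor.
So Lemma~\ref{lem:kripke} extends to the stronger logic, and Corollary~\ref{cor:goals} applies.
\end{proof}

We turn to Problem~3.
A \emph{step-indexed model} is a classical structure for the indexed formulae over $<$ and $\le$, in which these are a linear order and its reflexive closure and (O3) holds.
Equivalently, it is a linear Kripke model with constant domain, in which $\varphi$ is forced at $\alpha$ if $\varphi\at\alpha$ holds.
We call it \emph{definably well-founded} if it satisfies (O2) for $<$.
This says that every non-empty set of worlds defined by an indexed formula with parameters has a least element.

\begin{theorem}[Completeness]\label{thm:complete}
A Horn goal is provable from $\gP$ in $\iFOL$ if and only if it is forced everywhere in every definably well-founded step-indexed model that forces $\gP$.
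It suffices to consider models whose order is elementarily equivalent to $\omega_1$.
\end{theorem}
\begin{proof}
Soundness is Lemma~\ref{lem:kripke}.
If a Horn goal $\varphi$ is not provable, then by Corollary~\ref{cor:goals} the theory $\Ord(P,(\omega_1,<,\le))$ is consistent with $\neg\forall\alpha.\,\varphi\at\alpha$.
G\"odel's completeness theorem gives a model.
We identify indices $\alpha,\beta$ with $\alpha\le\beta\le\alpha$, which is a congruence by (O1) and (O3).
The result is the required countermodel.
\end{proof}

Actual well-foundedness cannot be demanded here.
Consider any interpretation of $\iFOL$ in a complete Heyting algebra with a monotone operator $\later$, such that $\later a\le a$ implies $a=\top$ for all elements $a$.
We call this a \emph{well-founded model}.
Kripke and Beth models over well-founded frames, with their usual later modality, are of this kind.

\begin{proposition}
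There are a program $P$ and a closed atom $A$, such that $A$ holds in every well-founded model of $\gP$ but is not provable from $\gP$.
\end{proposition}
\begin{proof}
For a deterministic Turing machine, let $P$ have clauses ``next configuration $\to$ current configuration'' for its transitions, and let $A$ describe the initial configuration.
Suppose that the machine runs forever.
In a well-founded model, let $a$ be the meet of the values of the atoms along its computation.
The guarded clauses give $\later a\le a$, so $a=\top$ and $A$ holds.

Suppose next that $A$ is provable.
Interpret indexed atoms by the approximations of the greatest Herbrand model.
This satisfies $\Ord(P,\W)$, so the machine runs forever by Lemma~\ref{lem:kripke}.
The machines with a provable goal thus form a recursively enumerable subset of the non-halting machines.
This subset is proper.
\end{proof}

Finally, the indices in Theorem~\ref{thm:main} must go beyond the natural numbers.

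\begin{example}\label{ex:omega}
Let $P$ consist of $\forall x.\,p\,x\to p\,(s\,x)$ and $\forall x.\,p\,x\to g$.
If the indices are the natural numbers, then induction proves $\forall n.\,\exists x.\,p(x;n)$, and hence $\forall n.\,g(n)$.
Over $\omega_1$, let $p(t;\alpha)$ hold if $t$ begins with more than $\alpha$ symbols $s$, and let $g(\alpha)$ hold if $\alpha<\omega$.
This satisfies (O1)--(O4) and refutes $g(\omega)$.
So $g$ is not provable in $\iFOL$ over first-order terms.
\end{example}

\section{Conclusion, Related Work and the Future}

We have shown that guarded proofs, productive circular proofs and classical ordinal proofs establish the same goals of a coinductive Horn clause theory.
The later modality therefore loses nothing against the other two methods, and the remaining difficulty in proof search lies in finding the lemma $\Phi$.
When no such lemma exists, a definably well-founded Kripke model certifies this.

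\paragraph*{Related Work.}
The calculi CUP and $\iFOL$, the translation from the first to the second, and their soundness for Herbrand models are due to Basold et al.~\cite{BKL}.
Komendantskaya, Rozplokhas and Basold~\cite{KRB} showed that cut cannot be eliminated from a closely related coinductive calculus, and gave heuristics for finding lemmas.
Corecursive proof terms for Horn clauses were studied by Fu et al.~\cite{Fu}.
Clouston and Gor\'e~\cite{CG} proved Kripke completeness for a propositional logic of the later modality with linearity.
Kripke incompleteness of quantified provability logic goes back to Montagna~\cite{Montagna}.
Models with non-standard time were used for program logics by Andr\'eka, N\'emeti and Sain~\cite{ANS}.
Example~\ref{ex:omega} is an instance of the failure of the existential property under finite step-indexing, which motivated the transfinite step-indexing of Spies et al.~\cite{Spies}.

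Cyclic proofs have been compared with explicit induction by Sprenger and Dam~\cite{SD}, Simpson~\cite{Simpson}, Berardi and Tatsuta~\cite{BT}, and recently Grotenhuis and Otten~\cite{GO}.
These works assume a trace condition, and their target systems have explicit induction over ordinals or data.
They also treat case analysis on defined predicates, which we do not.
Our circular proofs are subject only to productivity, and the target logic has no access to indices.
For linear logic with fixed points, the liberal criterion of bouncing threads is undecidable~\cite{BDKS}.
In contrast, a lemma system is a nondeterministic higher-order recursion scheme, so its productivity is decidable by Ong's theorem~\cite{Ong}.

Our refinements correspond to the coloured intersection types of Kobayashi and Ong~\cite{KO} for a B\"uchi condition.
That colours behave like modalities was observed by Grellois and Melli\`es~\cite{GM}.
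Following one name among many resembles Kobayashi's method for resource usage verification~\cite{Kobayashi}.
In our setting the followed token changes at every output, and the translation has to preserve first-order types.

\paragraph*{Future Work.}
The lemma $\Phi$ of Theorem~\ref{thm:main} may have the later modality in its premises.
We do not know whether it can be replaced by coinduction goals of CUP, which have none.
It is also open how far the bound $\omega_1$ can be lowered, and whether natural number indices become conservative when higher-order fixed point terms are available as witnesses.
Finally, since the method of Section~\ref{sec:circular} originates in parity games, it may extend to programs that mix inductive and coinductive predicates.

\begin{thebibliography}{99}\small
\bibitem{ANS} H.~Andr\'eka, I.~N\'emeti and I.~Sain. A complete logic for reasoning about programs via nonstandard model theory I, II. \emph{Theoret.\ Comput.\ Sci.} 17, 1982.
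\bibitem{BDKS} D.~Baelde, A.~Doumane, D.~Kuperberg and A.~Saurin. Bouncing threads for circular and non-wellfounded proofs. In \emph{LICS}, 2022.
\bibitem{BKL} H.~Basold, E.~Komendantskaya and Y.~Li. Coinduction in uniform: foundations for corecursive proof search with Horn clauses. In \emph{ESOP}, 2019. arXiv:1811.07644.
\bibitem{BT} S.~Berardi and M.~Tatsuta. Classical system of Martin-L\"of's inductive definitions is not equivalent to cyclic proof system. In \emph{FoSSaCS}, 2017.
\bibitem{CG} R.~Clouston and R.~Gor\'e. Sequent calculus in the topos of trees. In \emph{FoSSaCS}, 2015.
\bibitem{FF} F.~Ferreira and G.~Ferreira. Atomic polymorphism. \emph{J.\ Symbolic Logic} 78, 2013.
\bibitem{Friedman} H.~Friedman. Classically and intuitionistically provably recursive functions. In \emph{Higher Set Theory}, Springer, 1978.
\bibitem{Fu} P.~Fu, E.~Komendantskaya, T.~Schrijvers and A.~Pond. Proof relevant corecursive resolution. In \emph{FLOPS}, 2016.
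\bibitem{GM} C.~Grellois and P.-A.~Melli\`es. Relational semantics of linear logic and higher-order model checking. In \emph{CSL}, 2015.
\bibitem{GO} L.~Grotenhuis and D.~Otten. A direct translation from abstract cyclic proofs to inductive proofs. arXiv:2602.12054, 2026.
\bibitem{Gupta} G.~Gupta, A.~Bansal, R.~Min, L.~Simon and A.~Mallya. Coinductive logic programming and its applications. In \emph{ICLP}, 2007.
\bibitem{HPS} J.~Hughes, L.~Pareto and A.~Sabry. Proving the correctness of reactive systems using sized types. In \emph{POPL}, 1996.
\bibitem{Kobayashi} N.~Kobayashi. Types and higher-order recursion schemes for verification of higher-order programs. In \emph{POPL}, 2009.
\bibitem{KO} N.~Kobayashi and C.-H.~L.~Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. In \emph{LICS}, 2009.
\bibitem{KRB} E.~Komendantskaya, D.~Rozplokhas and H.~Basold. The new normal: we cannot eliminate cuts in coinductive calculi, but we can explore them. \emph{Theory Pract.\ Log.\ Program.} 20, 2020. arXiv:2008.03714.
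\bibitem{KrivineMachine} J.-L.~Krivine. A call-by-name lambda-calculus machine. \emph{Higher-Order Symb.\ Comput.} 20, 2007.
\bibitem{KrivineReal} J.-L.~Krivine. Realizability in classical logic. \emph{Panoramas et Synth\`eses} 27, 2009.
\bibitem{Montagna} F.~Montagna. The predicate modal logic of provability. \emph{Notre Dame J.\ Formal Logic} 25, 1984.
\bibitem{Ong} C.-H.~L.~Ong. On model-checking trees generated by higher-order recursion schemes. In \emph{LICS}, 2006.
\bibitem{SW} S.~Salvati and I.~Walukiewicz. Krivine machines and higher-order schemes. \emph{Inform.\ and Comput.} 239, 2014.
\bibitem{Simpson} A.~Simpson. Cyclic arithmetic is equivalent to Peano arithmetic. In \emph{FoSSaCS}, 2017.
\bibitem{Spies} S.~Spies, L.~G\"aher, D.~Gratzer, J.~Tassarotti, R.~Krebbers, D.~Dreyer and L.~Birkedal. Transfinite Iris: resolving an existential dilemma of step-indexed separation logic. In \emph{PLDI}, 2021.
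\bibitem{SD} C.~Sprenger and M.~Dam. On the structure of inductive reasoning: circular and tree-shaped proofs in the $\mu$-calculus. In \emph{FoSSaCS}, 2003.
\bibitem{TvD} A.~S.~Troelstra and D.~van Dalen. \emph{Constructivism in Mathematics}, Vol.~I. North-Holland, 1988.
\end{thebibliography}

\end{document}
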